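\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\def\bR{\mathbb R}\def\bE{\mathbb E}\def\cA{\mathcal A}\def\cF{\mathcal F}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}\def\sgn{\operatorname{sgn}}
\def\eps{\varepsilon}
\allowdisplaybreaks

\title{Uniqueness of the high-dimensional limit and optimal convergence rate
for general Wishart processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Song, Yao and Yuan derived an equation for the limit points of the empirical
eigenvalue measures of generalized Wishart processes and left its uniqueness
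open. We prove uniqueness among all measure-valued solutions, and hence almost
sure convergence of the whole sequence. Degenerate coefficients are allowed
under an Osgood condition, which is sharp for the associated particle systems.
For non-degenerate coefficients and compactly supported data, a H\"older drift
of any order suffices. If such coefficients are Lipschitz, the convergence
holds at the optimal rate $(\log N)/N$ in Kolmogorov distance.
\end{abstract}

\section{Introduction}

A \emph{generalized Wishart process} is a solution, in the real symmetric
$N\times N$ matrices, of
\begin{equation}\label{matrix}
dX_t^N=\frac1{\sqrt N}\Big(g_N(X^N_t)\,dB_t\,h_N(X^N_t)
+h_N(X^N_t)\,dB_t^\intercal\,g_N(X^N_t)\Big)+b_N(X^N_t)\,dt .
\end{equation}
Here $B$ is a Brownian matrix and the continuous functions $g_N,h_N,b_N$ act
spectrally. By \citet{GM13}, until they collide the eigenvalues solve
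\begin{equation}\label{particle}
dx_i=\frac{\sigma_i^N(x_i)}{\sqrt N}\,dW_i+\Big(b_N(x_i)
+\frac1N\sum_{j\ne i}\frac{G_N(x_i,x_j)}{x_i-x_j}\Big)dt,\qquad 1\le i\le N,
\end{equation}
with independent Brownian motions $W_i$, $\sigma_i^N=2g_Nh_N$ and
$G_N(x,y)=g_N^2(x)h_N^2(y)+g_N^2(y)h_N^2(x)$. With general $\sigma_i^N$ and a
general symmetric $G_N\ge0$, \eqref{particle} is the particle system of
\citet{GM14}. Constant $g_N,h_N$ give Dyson Brownian motion. The choice
$g_N^2=x$, $h_N=1$ on $[0,\infty)$ gives Wishart processes, and $g_N^2=x$,
$h_N^2=1-x$ on $[0,1]$ gives Jacobi processes.

Let $L_N(t)=\frac1N\sum_i\delta_{x_i(t)}$, and suppose that $b_N\to b$ and
$G_N\to G$. \citet[Theorems 2.1 and 2.2]{SYY} proved that $\{L_N\}$ is almost
surely relatively compact and that its limit points satisfy, for $z\notin\bR$,
\begin{equation}\label{stieltjes}
\partial_t\int\frac{\mu_t(dx)}{z-x}=\int\frac{b(x)}{(z-x)^2}\mu_t(dx)
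+\iint\frac{G(x,y)}{(z-x)(z-y)^2}\mu_t(dx)\mu_t(dy).
\end{equation}
They left uniqueness open, and with it the convergence of $L_N$. The problem is
still described as unsettled in \citet{LMSY}.

Uniqueness is known for constant $G$ and suitable drifts
\citep{Chan,RS,CL,LLX}, and for particular polynomial coefficients, where the
equation closes on moments or transforms \citep{CDG,MP}. \citet{MP} also showed
that it fails for $G=|x|+|y|$ on $\bR$. The closest work for general kernels is
that of \citet{BDLL} and \citet{BLL}, who study \emph{viscosity} solutions of
the equation for the distribution function. They prove uniqueness in that class
when $G(x,y)/(x-y)$ has a monotonicity property, and among solutions with
bounded density when $G$ is smooth and non-degenerate. The second paper also
considers vanishing diagonals and non-Lipschitz drifts in that framework. For
constant $G$, \citet{GLM} obtained the rate $N^{-1/2}$ in the Wasserstein
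distance $W_2$ with a linear drift, and \citet{HL} obtained rigidity on the scale
$(\log N)^C/N$ with a smooth drift.

We work with arbitrary solutions of \eqref{stieltjes}, which may have atoms.
For $G(x,y)=g^2(x)h^2(y)+g^2(y)h^2(x)$ and under a linear growth condition, our
results read as follows.
\begin{enumerate}
\item Let $b$ be Lipschitz and let $\mu_0$ have a first moment. The limit is
unique, and $L_N$ converges almost surely, if $g$ and $h$ are Lipschitz, whatever
their zero sets. The same holds on an invariant interval on which $g^2$ and
$h^2$ are Lipschitz and semiconcave. Both statements are cases of one Osgood
criterion (Theorem \ref{thm-osgood}).
\item Let $\mu_0$ have compact support and let $g,h\in H^1_{\rm loc}$ have no
zeros. Then it suffices that $b$ is H\"older continuous of some order (Theorem
\ref{thm-holder}).
\item If moreover $b,g,h$ are locally Lipschitz, the Kolmogorov distance between
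$L_N(t)$ and $\mu_t$ is at most a constant times the initial distance plus
$(\log N)/N$ (Theorem \ref{thm-rate}). This order is attained by Dyson Brownian
motion.
\item In the first statement, Lipschitz continuity of $g$ cannot be replaced by
H\"older continuity of any order below one. For general kernels $G$ the Osgood
condition is exact, and continuity with $\inf G>0$ does not imply uniqueness
(Section \ref{sec-disc}).
\end{enumerate}
Remark 2 of \citet{MP} says that Lipschitz coefficients do not ensure
uniqueness. This does not conflict with the first statement, since in their
Wishart example it is $g^2=|x|$, and not $g$, that is Lipschitz.

Section \ref{sec-limit} contains the compactness and confinement estimates.
Sections \ref{sec-deg} and \ref{sec-nondeg} treat uniqueness in the degenerate
and non-degenerate cases. The rate is proved in Section \ref{sec-rate}, and
Section \ref{sec-disc} gives the counterexamples and the questions that remain.

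\section{Limit points of the empirical measure}\label{sec-limit}

Fix $T>0$. Let $M_1(\bR)$ be the space of probability measures with the weak
topology, and put $\varphi(x)=\sqrt{1+x^2}$. Throughout, $L_N$ is the empirical
measure either of the eigenvalues of a non-exploding solution of \eqref{matrix},
with collisions allowed, or of a non-exploding and non-colliding solution of
\eqref{particle}. Initial values are deterministic. The following condition is
always in force.
\begin{itemize}
\item[(A)] There is $c_0$ such that $|b_N|\le c_0\varphi$,
$(\sigma_i^N)^2\le c_0\varphi^2$ and $G_N(x,y)\le c_0\varphi(x)\varphi(y)$.
Moreover $b_N\to b$ and $G_N\to G$ locally uniformly, with $b$ and $G$
continuous.
\end{itemize}
Reading difference quotients as derivatives on the diagonal, set
\[
\cA(\mu,f)=\langle bf',\mu\rangle
+\frac12\iint\frac{f'(x)-f'(y)}{x-y}G(x,y)\mu(dx)\mu(dy).
\]
A \emph{solution} is an element $\mu\in C([0,T],M_1(\bR))$ such that
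\begin{equation}\label{weak}
\langle f,\mu_t\rangle=\langle f,\mu_0\rangle+\int_0^t\cA(\mu_s,f)\,ds,
\qquad f\in C_c^2(\bR).
\end{equation}
For $|y|\le|x|$, separating the cases $|x-y|\le\varphi(x)/2$ and
$|x-y|>\varphi(x)/2$ gives
\begin{gather}
\varphi(x)\varphi(y)\Big|\frac{f'(x)-f'(y)}{x-y}\Big|
\le4\sup_{|r|\le|x|}\big(\varphi|f'|+\varphi^2|f''|\big)(r),\label{dq}\\
0<\frac{\varphi'(x)-\varphi'(y)}{x-y}\le\frac4{\varphi(x)}.\label{dq2}
\end{gather}
By \eqref{dq} and a cut-off, \eqref{weak} extends to the class $\cF$ of
$f\in C^2$ for which $f$, $\varphi f'$ and $\varphi^2f''$ are bounded. The choice
$f=(z-\cdot)^{-1}$ gives \eqref{stieltjes}. Conversely, by the
Helffer--Sj\"ostrand formula, each $f\in C_c^\infty$ is an integral of the
functions $(z-\cdot)^{-1}$ against a compactly supported density of order
$|\Im z|^3$. So \eqref{stieltjes} and \eqref{weak} are equivalent.

For $R\ge1$, the function $f_R=\varphi/(R+\varphi)$ increases with $|x|$, and
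$f=f_R^k$ satisfies $\varphi|f'|+\varphi^2|f''|\le C_kf$. Hence
$|\cA(\mu,f_R^k)|\le C_k\langle f_R^k,\mu\rangle$. Applying Gronwall's lemma,
multiplying by $R^k$ and letting $R\to\infty$, we find that every solution
satisfies
\begin{equation}\label{moments}
\langle\varphi^k,\mu_t\rangle\le e^{C_kt}\langle\varphi^k,\mu_0\rangle,
\qquad k\in\mathbb N .
\end{equation}
When the right-hand side is finite, \eqref{weak} holds for $f=\varphi^k$ by
dominated convergence.

Let $\cA_N$ be defined like $\cA$ with $b_N,G_N$. For $f\in C^2$, It\^o's formula
gives
\begin{equation}\label{ito}
d\langle f,L_N(t)\rangle=\big(\cA_N(L_N(t),f)+r_f(t)\big)dt+dM_f(t),
\end{equation}
where $r_f=\frac1{2N^2}\sum_i\big(\sigma_i^N(x_i)^2-G_N(x_i,x_i)\big)f''(x_i)$
and $dM_f=N^{-3/2}\sum_i(f'\sigma_i^N)(x_i)\,dW_i$. For \eqref{matrix} this
remains true after collisions; see \citet[Proposition 1]{MP}. In particular,
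\begin{equation}\label{errors}
|r_f|\le\frac{c_0}N\langle\varphi^2|f''|,L_N\rangle,\qquad
\frac{d\langle M_f\rangle}{dt}\le\frac{c_0}{N^2}\langle\varphi^2f'^2,L_N\rangle .
\end{equation}

We first record a version of the theorems of \citet{SYY} that needs no moment
assumption. The argument is essentially theirs.

\begin{lemma}\label{lem-compact}
If $L_N(0)\to\mu_0$ weakly, then almost surely $\{L_N\}$ is relatively compact in
$C([0,T],M_1(\bR))$ and all its limit points are solutions. The same is true for
any sequence of solutions of \eqref{weak} with coefficients $b_N,G_N$ and
convergent initial values.
\end{lemma}

\begin{proof}
For $f\in\cF$, the quantity $\cA_N(\cdot,f)$ is bounded uniformly in $N$,
$r_f=O(1/N)$ and $\bE\sup_t|M_f|^2=O(N^{-2})$. So almost surely
$\sup_t|M_f|\to0$ for all $f$ in any given countable subset of $\cF$. We include
in it, for each $R\in\mathbb N$, the function $f_R$ and a $C^2$-dense set of
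functions supported in $[-R,R]$. Gronwall's lemma gives
\[
\limsup_N\sup_{t\le T}\langle f_R,L_N(t)\rangle\le e^{CT}\langle f_R,\mu_0\rangle,
\]
which tends to $0$ as $R\to\infty$. Since $f_R\ge1/2$ outside $[-R,R]$, the family
$\{L_N(t)\}_{N,t}$ is tight. By \eqref{ito}, the functions
$t\mapsto\langle f,L_N(t)\rangle$ are equicontinuous, and the Arzel\`a--Ascoli
theorem gives compactness. The integrands in $\cA_N(\cdot,f)$ are uniformly
bounded and converge locally uniformly to continuous functions, so we can pass
to the limit in \eqref{ito}. The last assertion is the case $r_f=M_f=0$.
\end{proof}

\begin{remark}\label{rem-exist}
A solution exists for every $\mu_0$. To see this, apply Lemma \ref{lem-compact}
to \eqref{particle} with $\sigma_i^N=0$, $b_N=b$, $G_N=G+1/N$ and distinct initial
points. A Peano solution stays bounded, by Gronwall's lemma for $\sum x_i^2$. It
would have a limit at a first collision time, because the sum of the $k$ largest
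particles has a derivative bounded below. For a maximal colliding cluster with
mean $\bar x$, the derivative of $\sum(x_i-\bar x)^2$ would then tend to the
positive limit of $\frac1N\sum_{i\ne j}G_N(x_i,x_j)$, both sums being over the
cluster. This is impossible for a positive function that tends to $0$.
\end{remark}

\begin{lemma}\label{lem-support}
For each $R$ there is $R'=R'(R,c_0,T)$ with the following properties. A solution
that is initially supported in $[-R,R]$ stays supported in $(-R',R')$. The same
holds for $L_N$ with probability at least $1-e^{-\sqrt N}$.
\end{lemma}

\begin{proof}
For $f=\varphi^k$ we have $|f''|\le k^2\varphi^{k-2}$. By \eqref{dq2}, the
left-hand side of \eqref{dq} is at most
$4k\sum_{j=0}^k\varphi^j(x)\varphi^{k-j}(y)$. Put
\[
R_t=2\varphi(R)e^{17c_0t},\quad a_k=R_t^{-k}\langle\varphi^k,L_N(t)\rangle,\quad
Z=\sum_{k=0}^na_k,\quad Z_1=\sum_{k=0}^nka_k,\quad n=\lfloor\sqrt N\rfloor .
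\]
Then $Z(0)\le2$ and $\sum_kk\sum_ja_ja_{k-j}\le2ZZ_1$. By \eqref{ito} and
\eqref{errors}, the drift of $Z$ is at most $c_0(-15+4Z)Z_1$, and
$d\langle Z\rangle/dt\le c_0Z_1^2/N\le c_0ZZ_1/\sqrt N$. So $e^{\sqrt NZ}$ is a
supermartingale until $Z$ reaches $3$, an event that therefore has probability at
most $e^{-\sqrt N}$. While $Z<3$, all particles satisfy
$\varphi(x_i)\le(3N)^{1/n}R_T\le9R_T$.

For a solution $\mu$, the same drift estimate holds for every $n$ and gives
$Z\le2$. Letting $n\to\infty$, we get $\varphi\le R_T$ on the support of $\mu_t$.
\end{proof}

\section{Uniqueness of the limit measure for degenerate coefficients}
\label{sec-deg}

Let $I$ be a closed interval, possibly unbounded. Put $K(x,y)=G(x,y)/(x-y)$ for
$x\ne y$, and $K(x,x)=0$. A \emph{modulus} is a continuous, concave,
non-decreasing function $\kappa$ on $[0,\infty)$ that vanishes exactly at $0$.
We assume that for some modulus $\kappa$, some constant $c_1$, and all
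$x,y,z\in I$ with $y<x$, the following hold.
\begin{itemize}
\item[(B)] $b(x)-b(y)\le\kappa(x-y)$.
\item[(C)] $\big(\sqrt{G(x,z)}-\sqrt{G(y,z)}\big)^2
\le c_1(\varphi(x)+\varphi(y))\varphi(z)(x-y)$.
\item[(D)] $K(x,z)-K(y,z)\le\varphi(z)\kappa(x-y)$ if $z\notin[y,x]$, and also if
$y<z<x$ and $G(z,z)=0$.
\end{itemize}
The second part of (D) imposes nothing at the endpoints of $I$, so hard edges
are allowed. We write $W_1$ for the Wasserstein distance of order one.

\begin{theorem}\label{thm-osgood}
Assume (B), (C) and (D). Let $\mu,\nu$ be solutions supported in $I$ whose initial
values have finite first moments. Then
\begin{equation}\label{W1}
W_1(\mu_t,\nu_t)\le W_1(\mu_0,\nu_0)+C\int_0^t\kappa\big(W_1(\mu_s,\nu_s)\big)ds,
\qquad t\le T,
\end{equation}
where $C$ depends only on $c_0$, $T$ and these moments. In particular, if
\begin{equation}\label{osgood}
\int_0^1\frac{dr}{\kappa(r)}=\infty,
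\end{equation}
then $\mu_0=\nu_0$ implies $\mu=\nu$.
\end{theorem}

The proof compares quantiles in $L^1$, as \citet{GM14} compare ordered particles
for fixed $N$. Since the quantiles of a weak solution need not be differentiable,
we first convolve it with a kernel, as is done for linear equations in
\citet{AGS} and \citet{Figalli}. The Cauchy kernel is the one that respects the
singular interaction. This reflects the known fact that classical and free
convolution with a Cauchy law coincide.

\begin{proof}
The first moments are bounded on $[0,T]$ by \eqref{moments}.

{\bf Step 1.} We differentiate a regularized distance. Let
$P_\eta(r)=\eta/(\pi(r^2+\eta^2))$ and $\varphi_\delta(r)=\sqrt{r^2+\delta^2}$.
Denote by $X,Y,X^\eta,Y^\eta$ the quantile functions of
$\mu_t,\nu_t,P_\eta*\mu_t,P_\eta*\nu_t$. Put $D=X-Y$, $D^\eta=X^\eta-Y^\eta$ and
\[
\mathcal T(t)=\int_0^1\varphi_\delta(D^\eta(u))\,du .
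\]
Convolution contracts $W_1$, and $D^\eta\to D$ almost everywhere. Therefore
\begin{equation}\label{ends}
\mathcal T(0)\le W_1(\mu_0,\nu_0)+\delta,\qquad
\liminf_{\eta\to0}\mathcal T(t)\ge W_1(\mu_t,\nu_t).
\end{equation}

The distribution function $F^\eta_t(\xi)$ of $P_\eta*\mu_t$ equals
$\langle f,\mu_t\rangle$ for an $f\in\cF$ with $f'=-P_\eta(\xi-\cdot)$. It is thus
$C^1$ in $(t,\xi)$, with $\partial_\xi F^\eta>0$. Since $\|P_\eta'\|_{L^1}<\infty$,
the integral $\int|\partial_tF^\eta|\,d\xi=\int_0^1|\partial_tX^\eta|\,du$ is
bounded in $t$. The same holds for $Y^\eta$, so $\mathcal T$ is absolutely
continuous, with derivative
$\mathcal T'=\int_0^1\varphi_\delta'(D^\eta)(\partial_tX^\eta-\partial_tY^\eta)du$.

Fix $t$ and define $\psi$ by $\psi(X^\eta(u))=\varphi_\delta'(D^\eta(u))$. This
function is bounded and $C^1$, and $\psi'\le1/\delta$. By Fubini's theorem,
\[
\int_0^1\varphi_\delta'(D^\eta)\,\partial_tX^\eta\,du
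=-\int\psi\,\partial_tF^\eta\,d\xi=\cA(\mu_t,f),\qquad f'=P_\eta*\psi .
\]
Let $\zeta,\zeta'$ be independent with density $P_\eta$. Each convex combination
$\theta\zeta+(1-\theta)\zeta'$ again has density $P_\eta$. Writing difference
quotients as averages of derivatives, we obtain
\begin{equation}\label{cauchy}
\frac{P_\eta*\psi(x)-P_\eta*\psi(x')}{x-x'}
=\bE\,\frac{\psi(x+\zeta)-\psi(x'+\zeta')}{(x+\zeta)-(x'+\zeta')} .
\end{equation}
The integrals may be exchanged because $\sup_a\int_a^{a+1}|\psi'|<\infty$.

Choose a random vector $(u,x,y)$, with $u$ uniform on $(0,1)$, $x\sim\mu_t$ and
$y\sim\nu_t$, as follows. The difference $X^\eta(u)-x$ has density $P_\eta$ and
is independent of $x$, and likewise for $Y^\eta(u)-y$ and $y$. This is achieved
by sampling $x$ and $y$ from their conditional laws given $u$. Let $(v,x',y')$ be
an independent copy. We use the same $u,v$ for all $\eta$, and write
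$\Delta Z=Z(u)-Z(v)$ for a function $Z$. Identity \eqref{cauchy} and its analogue
for $\nu_t$ yield
\begin{gather}
\mathcal T'(t)=\bE\big[\varphi_\delta'(D^\eta(u))(b(x)-b(y))\big]
+\bE\big[Q^{\eta,\delta};\,u>v\big],\label{Tprime}\\
Q^{\eta,\delta}=\Delta\varphi_\delta'(D^\eta)
\Big(\frac{G(x,x')}{\Delta X^\eta}-\frac{G(y,y')}{\Delta Y^\eta}\Big).\notag
\end{gather}

{\bf Step 2.} We let $\eta\to0$ and then $\delta\to0$, along sequences. For
$r,r'>0$ and $a,a'\ge0$, the arithmetic--geometric mean inequality gives
\begin{equation}\label{amgm}
(r-r')\Big(\frac ar-\frac{a'}{r'}\Big)\le(\sqrt a-\sqrt{a'})^2 .
\end{equation}
Together with \eqref{dq2}, this shows that
\begin{equation}\label{Qbound}
Q^{\eta,\delta}\le
\frac{4\big(\sqrt{G(x,x')}-\sqrt{G(y,y')}\big)^2}
{\max(\delta,|D^\eta(u)|,|D^\eta(v)|)} .
\end{equation}
For fixed $\delta$ the right-hand side is uniformly integrable, because the laws
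of $(x,x')$ and $(y,y')$ do not depend on $\eta$. As $\eta\to0$, the vector
$(x,y,x',y')$ converges in probability to $(X(u),Y(u),X(v),Y(v))$, and we may
assume that it converges almost surely. By (C), the limit of the right-hand side
of \eqref{Qbound} is at most $16c_1\Lambda(u)\Lambda(v)$, where
$\Lambda=\varphi(X)+\varphi(Y)$ is integrable. These bounds justify the reverse
Fatou lemma in both limits, including under the time integral.

By (B) and Jensen's inequality, the limit of the first term in \eqref{Tprime} is
at most $\kappa(W_1(\mu_t,\nu_t))$. In view of \eqref{ends}, it remains to prove
that, for almost every $t$,
\begin{equation}\label{goal}
\Theta(t):=\limsup_{\delta\to0}\limsup_{\eta\to0}\bE[Q^{\eta,\delta};u>v]
\le C\kappa(W_1(\mu_t,\nu_t)).
\end{equation}
Write $K_X=K(X(u),X(v))$ and $G_X=G(X(u),X(v))$, and similarly for $Y$. For $u>v$
there are three cases.
\begin{enumerate}
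\item[(a)] If $\Delta X>0$ and $\Delta Y>0$, then
$Q^{\eta,\delta}\to\Delta\varphi_\delta'(D)(K_X-K_Y)$.
\item[(b)] If $\Delta X=0<\Delta Y$, then $\Delta\varphi'_\delta(D)<0$ and $K_X=0$.
Hence $\limsup_\eta Q^{\eta,\delta}\le\Delta\varphi_\delta'(D)(K_X-K_Y)$, and the
limit is $-\infty$ if $G_X>0$. The case $\Delta Y=0<\Delta X$ is symmetric.
\item[(c)] If $\Delta X=\Delta Y=0$, then \eqref{amgm} gives
$\limsup_\eta Q^{\eta,\delta}\le\varphi_\delta''(D(u))(\sqrt{G_X}-\sqrt{G_Y})^2$.
This vanishes if $D(u)=0$, and tends to $0$ with $\delta$ otherwise.
\end{enumerate}
If the limit $-\infty$ in (b) occurs with positive probability, then
$\Theta(t)=-\infty$. So we may assume that, almost everywhere,
\begin{equation}\label{atoms}
\Delta X=0<\Delta Y\ \Rightarrow\ G_X=0,\qquad
\Delta Y=0<\Delta X\ \Rightarrow\ G_Y=0 .
\end{equation}
With $s=\sgn D$ and $\sgn0=0$, the three cases give
\begin{equation}\label{sign}
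\Theta(t)\le\iint_{u>v}(s(u)-s(v))(K_X-K_Y)\,du\,dv .
\end{equation}

{\bf Step 3.} We deal with atoms at an endpoint $a$ of $I$ with $G(a,a)=0$. Take
$\chi\in C_c^2$ with $\chi'(0)=1$ and use $f=\eps\chi((\cdot-a)/\eps)$ in
\eqref{weak}. The difference quotient of $f'$ is at most
$C/(\eps+|x-a|+|y-a|)$ in absolute value, while (C) gives
$G(x,y)\le C\varphi(x)\varphi(y)(|x-a|+|y-a|)$. Letting $\eps\to0$, dominated
convergence shows that for almost every $t$,
\[
\mu_t(\{a\})\Big(b(a)+\int K(a,y)\mu_t(dy)\Big)=0 .
\]
The same holds for $\nu_t$. Let $E_a=\{u:X(u)=Y(u)=a\}$. Since $K$ is
antisymmetric, it follows that
\[
\iint_{u>v}\big(1_{E_a}(u)-1_{E_a}(v)\big)(K_X-K_Y)
=|E_a|\int K(a,y)(\mu_t-\nu_t)(dy)=0 .
\]
We may therefore replace $s$ on $E_a$ by any constant without changing
\eqref{sign}. The sets $\{X=a\}$ and $\{Y=a\}$ are nested, and $s$ is constant on
their difference. So we can arrange that $s$ is constant on their union. After
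doing this at each such endpoint, we still have $|s|\le1$, and $s=\sgn D$ wherever
$D\ne0$.

{\bf Step 4.} We estimate \eqref{sign}. Let $u>v$ and $s(u)>s(v)$. Then
$D(u)\ge0\ge D(v)$, so
\[
X(v)\le Y(v)\le Y(u)\le X(u).
\]
If $\Delta X=0$, then $K_X=K_Y=0$. Otherwise, by \eqref{atoms} and Step 3, either
$\Delta Y>0$, or $Y(u)=Y(v)$ is an interior point of $I$ with $G_Y=0$. At such an
interior point $z$, the inequality in (D) extends to $y\le z\le x$. Indeed,
$K(x,z)$ and $-K(y,z)$ are both non-negative, so one of them can be dropped before
the corresponding point is sent to $z$. In both cases (D) gives
\begin{align*}
K_X-K_Y&=\big[K(X(u),X(v))-K(Y(u),X(v))\big]
+\big[K(Y(v),Y(u))-K(X(v),Y(u))\big]\\
&\le\Lambda(v)\kappa(|D(u)|)+\Lambda(u)\kappa(|D(v)|).
\end{align*}
If $s(u)<s(v)$, the same bound holds for $K_Y-K_X$. Hence, by Jensen's
inequality, $\Theta(t)\le2\big(\int_0^1\Lambda\big)\kappa(W_1(\mu_t,\nu_t))$. This
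proves \eqref{goal} and \eqref{W1}. Uniqueness under \eqref{osgood} follows from
Osgood's lemma.
\end{proof}

\begin{corollary}\label{cor-conv}
Assume (B), (C), (D) and \eqref{osgood}. Suppose that the particles stay in $I$
and that $L_N(0)$ converges weakly to a measure $\mu_0$ with finite first moment.
Then $L_N$ converges almost surely in $C([0,T],M_1(\bR))$ to the unique solution
supported in $I$ that starts from $\mu_0$. If $\mu_0$ has compact support, the
conditions are needed only on each compact subinterval of $I$.
\end{corollary}

\begin{proof}
Combine Theorem \ref{thm-osgood} with Lemmas \ref{lem-compact} and
\ref{lem-support}.
\end{proof}

\begin{corollary}\label{cor-wishart}
Let $G(x,y)=g^2(x)h^2(y)+g^2(y)h^2(x)$ with $g^2+h^2\le C\varphi$, and let $b$ be
Lipschitz on $I$. Then (B), (C), (D) and \eqref{osgood} hold in each of the
following cases.
\begin{enumerate}
\item[(i)] On $I$, $|g(x)-g(y)|^2+|h(x)-h(y)|^2\le|x-y|\,\kappa(|x-y|)$ for a
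modulus satisfying \eqref{osgood}. For instance, $g$ and $h$ are Lipschitz.
\item[(ii)] On $I$, the functions $g^2$ and $h^2$ are Lipschitz, and $g^2-Cx^2$
and $h^2-Cx^2$ are concave for some $C$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) The number $\sqrt{G(x,z)}$ is the Euclidean norm of $(g(x)h(z),h(x)g(z))$. So
the left-hand side of (C) is at most $C\varphi(z)(x-y)\kappa(x-y)$. This gives (C),
because $\kappa(r)\le C(1+r)$. With the modulus $C(\kappa(r)+r)$, which also
satisfies \eqref{osgood}, it gives the first part of (D) by \eqref{amgm}. It gives
the second part since $|K(x,z)|\le C\varphi(z)\kappa(|x-z|)$ when $G(z,z)=0$.

(ii) Condition (C) follows from $(\sqrt a-\sqrt{a'})^2\le|a-a'|$. Write
\[
K(x,z)=\frac{G(z,z)}{x-z}+\frac{G(x,z)-G(z,z)}{x-z}.
\]
The first term is non-increasing on each side of $z$. Since
$G(x,z)-C'\varphi(z)x^2$ is concave in $x$, the second term minus $C'\varphi(z)x$
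is non-increasing on $I\setminus\{z\}$. So (D) holds with a linear modulus.
\end{proof}

\begin{remark}
Case (ii) contains the Wishart and Jacobi coefficients and their smooth
perturbations, and the limit may have atoms at the hard edges. The condition in
(i) is the one found by \citet{WY} for pathwise uniqueness of SDEs in dimension at
least three.
\end{remark}

\section{Uniqueness of the limit measure for non-degenerate coefficients}
\label{sec-nondeg}

When $G>0$, the repulsion regularizes the solution and much less is needed from
the coefficients. Let $F_\mu$ be the distribution function of $\mu$, and let
$d_K(\mu,\nu)=\|F_\mu-F_\nu\|_\infty$. We consider two conditions, of which the
second implies the first.
\begin{itemize}
\item[(E)] $G>0$ on $\bR^2$ and $b$ is locally H\"older continuous of some positive
order. Each $G(x,\cdot)$ is locally absolutely continuous, and
$\sup_{x\in I}\int_I|\partial_yG(x,y)|^2dy<\infty$ for every compact interval $I$.
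\item[(F)] $G>0$ on $\bR^2$, the functions $b$ and $G$ are locally Lipschitz, and
the distributional derivative $\partial_x\partial_yG$ is locally bounded.
\end{itemize}
For generalized Wishart processes in which $g$ and $h$ have no zeros, the
requirement on $G$ holds in (E) if $g,h\in H^1_{\rm loc}$, and in (F) if $g,h$ are
locally Lipschitz.

\begin{theorem}\label{thm-holder}
Assume (E). For each $R$ there is $C$ such that any two solutions initially
supported in $[-R,R]$ satisfy
\[
d_K(\mu_t,\nu_t)\le e^{C\sqrt t}\,d_K(\mu_0,\nu_0),\qquad t\le T .
\]
Consequently, if $L_N(0)$ converges weakly to a compactly supported $\mu_0$, then
$L_N$ converges almost surely to the unique solution that starts from $\mu_0$.
\end{theorem}

We begin with some notation. Let $I=[-R',R']$ be given by Lemma
\ref{lem-support}. Composing the coefficients with the projection onto $I$ does
not affect solutions supported in $I$. So we may assume that $b$ and $G$ are
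bounded and globally $\alpha$-H\"older, that $G\ge\gamma>0$, and that
$\sup_x\|\partial_yG(x,\cdot)\|_{L^2(\bR)}<\infty$. Under (E) we take
$\alpha\le1/2$, and $G$ is also $1/2$-H\"older. Under (F) we may take $\alpha=1$.

For $z=\xi+i\eta$ with $\eta>0$, put $p_z(y)=\eta/|z-y|^2$ and
\begin{gather*}
S_\mu=\int\frac{\mu(dx)}{z-x},\qquad \rho_\mu=-\Im S_\mu=\langle p_z,\mu\rangle,
\qquad q_\mu=\frac{\rho_\mu}\eta,\qquad J_\mu=\int\frac{\mu(dx)}{|z-x|},\\
\beta_\mu(y,z)=b(y)+\int\frac{G(x,y)}{z-x}\mu(dx).
\end{gather*}
We drop the subscript and the argument $z$ when they are clear. We have
$|S|\le J\le\sqrt q\le1/\eta$ and
\begin{equation}\label{beta}
\begin{gathered}
\Im\beta\le-\gamma\rho,\qquad
|\beta(y)-\beta(y')|\le C(1+J)|y-y'|^\alpha,\\
|\Im\beta(y)-\Im\beta(y')|\le C\rho\,|y-y'|^\alpha .
\end{gathered}
\end{equation}
Under (F), $G(x,y)-G(x,y')=G(\xi,y)-G(\xi,y')+O(|x-\xi||y-y'|)$, and therefore
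\begin{equation}\label{beta2}
|\beta(y)-\beta(y')|\le C(1+|S|)|y-y'| .
\end{equation}
If $\rho(\xi+ir)\le M$ for all $r\ge\eta$, then $\mu([\xi-r,\xi+r])\le2Mr$ for
those $r$. A dyadic decomposition then gives
\begin{equation}\label{dyadic}
J\le1+CM\log(2+1/\eta),\qquad
\int p_z(y)|y-\xi|^\alpha\mu(dy)\le CM\eta^\alpha\quad(\alpha\le1/2).
\end{equation}

The density bound in the next lemma is due to \citet{Biane} for $G=1$, $b=0$, and
to \citet{BLL} for viscosity solutions with smoother coefficients. We prove it
along complex characteristics, a tool also used by \citet{HL}.

\begin{lemma}\label{lem-density}
Let $\mu$ be a solution supported in $I$, and let $0<t\le T$. Under (E) we have
$\rho_{\mu_t}(z)\le C/\sqrt t$ for all $z$, so $\mu_t$ has a density bounded by
$C/\sqrt t$. Under (F) we also have $|S_{\mu_t}(z)|\le C/\sqrt t$.
\end{lemma}

\begin{proof}
Given $(t,z)$, Peano's theorem provides a curve $z_s=\xi_s+i\eta_s$,
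$0\le s\le t$, with $z_t=z$ and $\dot z_s=\beta_{\mu_s}(\xi_s,z_s)$. We evaluate
all quantities at $(\mu_s,z_s)$. Then $\dot\eta\le-\gamma\rho$, and
\eqref{stieltjes} gives
\begin{equation}\label{char}
\dot S=\int\frac{\beta(y)-\beta(\xi_s)}{(z_s-y)^2}\,\mu_s(dy).
\end{equation}
Since $|\Im(z-y)^{-2}|\le2\eta|z-y|^{-3}$, it follows from \eqref{beta} that
\begin{equation}\label{rhodot}
|\dot\rho|\le C(1+J)\eta^{\alpha-1}\rho .
\end{equation}

Fix $\eta_*>0$, and let $M_*$ be the supremum of $\sqrt t\,\rho_{\mu_t}(z)$ over
$t\le T$ and $\Im z\ge\eta_*$. It is finite. Let $\ell\le1$ be a small constant,
and suppose that $M_*>4\sqrt T/\ell$. Choose $(t,z)$ in this range with
$\rho_{\mu_t}(z)\ge3M/4$, where $M=M_*/\sqrt t>4/\ell$. Then $\eta_t<\ell/2$. On
$[t/2,t]$, \eqref{dyadic} and \eqref{rhodot} give
\[
|\dot\rho|\le CM\eta^{\alpha-1}\log(2+1/\eta)\,|\dot\eta| .
\]
Choose $\ell$ so that $C\int_0^\ell r^{\alpha-1}\log(2+1/r)\,dr\le1/4$. Going
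backwards from $t$, as long as $\eta_s\le\ell$ we have $\rho\ge M/2$, and hence
$\eta_s\le1/\rho\le2/M<\ell/2$. By continuity these bounds hold on all of
$[t/2,t]$. Thus $2/M\ge\eta_{t/2}\ge\gamma Mt/4$, that is, $M_*^2\le8/\gamma$. So
$M_*$ is bounded independently of $\eta_*$, which is the first claim.

Under (F), \eqref{rhodot} with $\alpha=1$ gives
$\dot q/q\ge\gamma q-C(1+\sqrt q)\ge\gamma q/2-C$. Hence $e^{-Cs}/q$ has derivative
at most $-c<0$. As it is positive at time $t$, we get $q\le C/(t-s)$ at time $s$.
In particular $|S|\le C/\sqrt t$ at time $0$. By \eqref{beta2} and \eqref{char},
$|\dot S|\le C(1+|S|)(t-s)^{-1/2}$, and Gronwall's lemma gives the second claim.
\end{proof}

Let $f_z(x)=\int_x^\infty p_z$. Then $f_z\in\cF$,
$\langle f_z,\mu\rangle=\int p_zF_\mu\,dy$, and
\begin{align}
\cA(\mu,f_z)&=\Im\Big[\int\frac{b(x)}{z-x}\mu(dx)
+\frac12\iint\frac{G(x,y)}{(z-x)(z-y)}\mu(dx)\mu(dy)\Big]\label{Afz}\\
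&=-\int p_z(y)\Re\beta_\mu(y,z)\,\mu(dy).\label{Afz2}
\end{align}

\begin{proof}[Proof of Theorem \ref{thm-holder}]
We adapt the maximum principle for distribution functions of \citet{BDLL} to
their Poisson integrals. Fix $\eta<1/2$. Put $w=F_{\mu_t}-F_{\nu_t}$,
$\tilde w=P_\eta*w$ and $m(t)=\|\tilde w\|_\infty$. The function $m$ is Lipschitz.
Let $t>0$ be a point of differentiability with $m(t)>0$. Exchanging $\mu$ and $\nu$
if necessary, choose $\xi$ with $\tilde w(\xi)=m(t)$, and let $z=\xi+i\eta$. Then
$m'(t)=\partial_t\tilde w(\xi)$. Since $\tilde w'(\xi)=0$, we have
$\rho_{\mu_t}(z)=\rho_{\nu_t}(z)=:\rho$.

By Lemma \ref{lem-density}, \eqref{dyadic} applies with $M=C/(\sqrt t+\eta)$.
Replacing $\beta(y,z)$ by $\beta(\xi,z)$ in \eqref{Afz2}, we see that the drift
$b(\xi)$ cancels and
\begin{equation}\label{mprime}
\pi m'(t)\le-\rho\int G(\xi,y)\Re\frac1{z-y}\,w'(y)\,dy
+CM^2\eta^\alpha\log\frac1\eta .
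\end{equation}

We compare the integral in \eqref{mprime} with $\int K(\xi,y)\tilde w'(y)\,dy$. Let
$k(y)=(G(\xi,y)-G(\xi,\xi))/(\xi-y)$. The parts of the two integrals that are
proportional to $G(\xi,\xi)$ agree, because $\Re(z-y)^{-1}$ is the conjugate
Poisson kernel. Their difference is therefore
\[
\int_I\big(k-P_\eta*k-\eta p_zk\big)\,w'\,dy .
\]
Since $G$ is $1/2$-H\"older, $|k(y)|\le C|y-\xi|^{-1/2}$, and
$|k(y+r)-k(y)|\le C|r|^{1/2}/|y-\xi|$ for $|y-\xi|\ge2|r|$. Hence
\[
\eta\int p_z|k|\le C\eta^{1/2},\qquad
\|k(\cdot+r)-k\|_{L^1(I)}\le C|r|^{1/2}\log(2+1/|r|).
\]
As $\|w'\|_\infty\le C/\sqrt t$, the difference is $O(\eta^{1/3}/\sqrt t)$.

Next, observe that
\[
\partial_yK(\xi,y)=\frac{G}{(\xi-y)^2}+\frac{\partial_yG}{\xi-y}
\ge-\frac{(\partial_yG)^2}{4\gamma},
\]
and that the right-hand side is integrable in $y$. We have
$0\le\tilde w(\xi)-\tilde w(y)\le2m(t)$, and this difference is $O(|y-\xi|^2)$ near
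$\xi$. Integration by parts thus produces no boundary terms, and
\[
\int K(\xi,y)\tilde w'(y)\,dy
=\int(\tilde w(\xi)-\tilde w(y))\,\partial_yK(\xi,y)\,dy\ge-Cm(t).
\]
Inserting these estimates in \eqref{mprime}, we obtain for almost every $t$
\[
m'(t)\le\frac C{\sqrt t}\,m(t)+\frac{C\eta^{\alpha/2}}{\sqrt t\,(\sqrt t+\eta)} .
\]
The last term has integral $O(\eta^{\alpha/2}\log(1/\eta))$ over $[0,T]$. Gronwall's
lemma and the limit $\eta\to0$ give the stability estimate. Convergence follows
from Lemma \ref{lem-compact}.
\end{proof}

\section{Rate of convergence of the empirical measure}\label{sec-rate}

No regularity of the initial configuration is assumed in the next theorem, and
the limit density may have gaps, edges or cusps.

\begin{theorem}\label{thm-rate}
Assume (F), and let $b_N=b$ and $G_N=G$. For all $R,p>0$ there is $C$ with the
following property. If $N\ge2$, $\mu$ is a solution, and $L_N(0)$ and $\mu_0$ are
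supported in $[-R,R]$, then with probability at least $1-N^{-p}$,
\[
\sup_{N^{-p}\le t\le T}d_K(L_N(t),\mu_t)
\le C\Big(d_K(L_N(0),\mu_0)+\frac{\log N}N\Big).
\]
\end{theorem}

\begin{remark}
The order $(\log N)/N$ is optimal. Take $g^2=1/2$, $h=1$, $b=0$ and $X_0^N=0$, so
that $X_t^N/\sqrt t$ is a GOE matrix. By \citet[Theorem 1.2]{BLZ}, the maximum over
the bulk of its centred eigenvalue counting function, divided by $\log N$,
converges in probability to a positive constant.

The same example shows that the smallest times must be excluded. The event that
all eigenvalues exceed $2\sqrt t$ has a positive probability that does not depend
on $t$. By Blumenthal's law it occurs at arbitrarily small times, and at those
times $d_K=1$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm-rate}]
By Remark \ref{rem-exist} and Theorem \ref{thm-holder}, we may assume that
$\mu_0=L_N(0)$. We may also assume that $p\ge4$ and that $N$ is large. We keep the
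interval $I$ and the modified coefficients of Section \ref{sec-nondeg}. Let
$\tau_0$ be the first time a particle reaches the boundary of $I$. Put
\[
t_0=N^{-p},\qquad w_t=F_{L_N(t)}-F_{\mu_t},\qquad
\eps(t)=C_*e^{\lambda\sqrt t}\,\frac{\log N}N,
\]
\[
\tau=\inf\{t\ge t_0:\|w_t\|_\infty\ge\eps(t)\}\wedge\tau_0\wedge T .
\]
The constants $\lambda$ and $C_*\ge1$ are chosen below, and no other constant
depends on them. For large $N$ we have $N\eps^2\le1\le N\eps$. By Lemma
\ref{lem-density}, $\|w_t\|_\infty$ is continuous on $[t_0,T]$.

{\bf Step 1.} We derive a transport equation for $U_t(z)=\int p_zw_t\,dy$ before
time $\tau$. From now on $S,\rho,q,\beta$ refer to the measure
$(L_N(t)+\mu_t)/2$. Since $G$ is symmetric, \eqref{Afz} gives
\[
\cA(L_N(t),f_z)-\cA(\mu_t,f_z)=\Im\int\frac{\beta(y,z)}{z-y}\,dw_t(y).
\]
Regard $V(z)=\beta(\xi,z)$ as a vector field on the upper half-plane. Since
$U_t(z)=-\Im\int\log(z-y)\,dw_t(y)$, we have
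$V\cdot\nabla U=-\Im\int V(z)(z-y)^{-1}dw_t(y)$. Thus \eqref{ito} and
\eqref{errors} yield
\begin{equation}\label{transport}
dU=(-V\cdot\nabla U+E+r)\,dt+dM,\qquad |r|\le\frac{Cq}N,\qquad
\frac{d\langle M\rangle}{dt}\le\frac{Cq}{N^2},
\end{equation}
where
\[
E=-\int_Iw_t(y)\,\partial_y\Im\frac{\beta(y,z)-\beta(\xi,z)}{z-y}\,dy .
\]
Treat the real and imaginary parts of $\beta$ separately. By \eqref{beta} and
\eqref{beta2}, the derivative under the integral is at most
$C(1+|S|)p_z(y)+C\rho/|z-y|$ in absolute value. Hence
\begin{equation}\label{Ebound}
|E|\le C_1\|w_t\|_\infty\big(1+|S|+\rho\log(2+1/\eta)\big).
\end{equation}

{\bf Step 2.} We estimate $E$. Choose $\ell\le1/16$ such that
$C_1\log(2+1/\eta)\le\gamma/(2\sqrt\eta)$ for $\eta\le\ell$. Let
$\theta(\eta)=2\sqrt\ell-\sqrt{\eta\wedge\ell}$, so that $\sqrt\ell\le\theta\le1/2$.

For $t\le t_0$ we use only $\|w_t\|_\infty\le1$. As $\rho=\eta q$ and
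$q\le\eta^{-2}$, \eqref{Ebound} gives $|E|\le C(1+q^{3/4})$. By Young's inequality,
\begin{equation}\label{early}
N|E|\le q+CN^4 .
\end{equation}
For $t_0<t<\tau$ and any $a>0$, Lemma \ref{lem-density} gives
\[
|S(z)|\le|S(z+ia)|+aq\le\frac C{\sqrt t}+\frac{C\eps}a+aq .
\]
With $a=1/(N\eps)$, this becomes $N\eps|S|\le CN\eps/\sqrt t+q$. The last term in
\eqref{Ebound} is at most $\gamma\eps|\theta'|\rho$ for $\eta<\ell$, and at most
$C\eps$ for $\eta\ge\ell$. Therefore
\begin{equation}\label{late}
N|E|\le Cq+\frac{CN\eps}{\sqrt t}+\gamma N\eps|\theta'|\rho .
\end{equation}

{\bf Step 3.} We construct two supermartingales. For a constant $A\ge10$, let
\[
\Omega(z)=\frac{\eta^A}{(1+|z|^2)^A},\qquad
\mathcal E^\pm_t(z)=e^{N(\pm U_t(z)-\eps(t)\theta(\eta))},\qquad
\Xi^\pm_t=\iint_{\eta>0}\Omega\,\mathcal E_t^\pm\,d\xi\,d\eta .
\]
We apply It\^o's formula to \eqref{transport}. Since $\theta'\le0$ and
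$\Im V\le-\gamma\rho$, the drift of $\mathcal E^\pm$ is at most
\[
-V\cdot\nabla\mathcal E^\pm+\mathcal E^\pm
\big(Cq+N|E|-\gamma N\eps|\theta'|\rho-N\dot\eps\,\theta\big).
\]
We multiply by $\Omega$ and integrate the first term by parts. This and the
stochastic Fubini theorem are justified by $|U|\le\pi$, $q\le\eta^{-2}$ and the
decay of $\Omega$ at the real axis and at infinity. The field $V$ is locally
Lipschitz, with $|V|\le C(1+\sqrt q)$ and $|\operatorname{div}V|\le C(1+q)$. So
\[
\frac{\operatorname{div}(\Omega V)}\Omega
\le\operatorname{div}V+\frac{A\Im V}\eta+A|V|
\le-\frac{A\gamma}2q+Cq+CA .
\]
Fix $A$ so large that $A\gamma q/2$ absorbs all the multiples of $q$ above,
including those in \eqref{early} and \eqref{late}. Then fix $\lambda$ so large that
$N\dot\eps\,\theta\ge\lambda\sqrt\ell\,N\eps/(2\sqrt t)$ absorbs
$CA+CN\eps/\sqrt t$. Before time $\tau$, the drift of $\Xi^\pm$ is now at most
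$CN^41_{\{t\le t_0\}}\Xi^\pm$. Hence
$e^{-CN^4(t\wedge t_0)}\Xi^\pm_{t\wedge\tau}$ is a supermartingale. As
$N^4t_0\le1$ and $U_0=0$, we conclude that $\bE\,\Xi^\pm_\tau\le C$. By Markov's
inequality and Lemma \ref{lem-support}, with probability at least $1-N^{-p}$,
\begin{equation}\label{event}
\tau_0>T\qquad\text{and}\qquad\Xi_\tau^+,\ \Xi_\tau^-\le N^{p+1}.
\end{equation}

{\bf Step 4.} We return to the real axis by a smoothing argument in the manner of
\citet{Bai}. Assume \eqref{event}, so that $\tau\ge t_0$, and let
$m=\|w_\tau\|_\infty$. Choose $x_0\in I$ with $|w_\tau(x_0)|\ge0.9\,m$. We suppose
that $w_\tau(x_0)\ge0$; in the other case one works to the left of $x_0$ and uses
$\Xi^-$.

The function $F_{L_N(\tau)}$ is non-decreasing, and $\mu_\tau$ has density at most
$C/\sqrt{t_0}$. So $w_\tau\ge0.9\,m-C\sqrt{t_0}$ on $[x_0,x_0+20t_0]$. Seen from
$z_0=x_0+10t_0+it_0$, this interval has harmonic measure more than $0.9$. Hence
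\[
U_\tau(z_0)\ge\pi(0.81-0.1)\,m-C\sqrt{t_0}\ge m-C/N .
\]
Since $|\nabla U|\le\pi/\eta$, the same bound with a larger $C$ holds on the disc of
radius $t_0/N$ around $z_0$. On this disc $\Omega\ge c\,t_0^A$. Therefore
\[
N^{p+1}\ge\Xi_\tau^+\ge c\,t_0^{A+2}N^{-2}\,e^{N(m-\eps(\tau)/2)} .
\]
It follows that $m\le\eps(\tau)/2+C_2(\log N)/N$, where $C_2\ge1$ does not depend
on $C_*$. The choice $C_*=4C_2$ gives $m<\eps(\tau)$. By continuity, $\tau=T$ and
$\|w_t\|_\infty<\eps(t)$ on all of $[t_0,T]$.
\end{proof}

\section{Discussion on the conditions for uniqueness}\label{sec-disc}

In this section $I=\bR$. All the coefficients below satisfy the growth bounds in
(A). We first show that \eqref{osgood} is exactly the right condition in Theorem
\ref{thm-osgood}.

\begin{proposition}
If a modulus $\kappa$ violates \eqref{osgood}, then there is a kernel $G$ that
satisfies (C) and (D) and for which, with $b=0$, two different solutions start from
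$\delta_0$.
\end{proposition}

\begin{proof}
Let $G(x,y)=\frac12|x-y|\,\kappa(|x-y|\wedge1)$. It is Lipschitz, which gives (C).
Condition (D) holds because $\kappa$ is non-decreasing and subadditive. The measure
$\frac12(\delta_{r(t)/2}+\delta_{-r(t)/2})$ is a solution whenever
$\dot r=\frac12\kappa(r\wedge1)$. Since \eqref{osgood} fails, this equation has both
the zero solution and a positive solution issued from $0$.
\end{proof}

Next we show that the exponent $1/2$ of the one-dimensional Yamada--Watanabe
theorem does not survive the limit $N\to\infty$. The phenomenon was found by
\citet{MP} for the exponent $1/2$ itself.

\begin{proposition}
Let $0<\alpha<1$, $g(x)=|x|^\alpha\wedge1$, $h=1$ and $b=0$. Then $\mu_t\equiv\delta_0$
is a solution, and it is not the only one that starts from $\delta_0$.
\end{proposition}

\begin{proof}
The first claim holds because $G(0,0)=0$. For $0<\eps\le1/2$, replace $g$ by the
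Lipschitz function $g_\eps=(x^2+\eps^2)^{\alpha/2}\wedge1$. The solution $\mu^\eps$
that starts from $\delta_0$ is unique by Corollary \ref{cor-wishart} and Theorem
\ref{thm-osgood}, so it is symmetric. Its support is bounded uniformly in $\eps$.

Let $f(x)=(x^2+\eps^2)^{1-\alpha}$. By symmetry, the difference quotient in
$\cA(\mu_t^\eps,f)$ may be averaged over $\pm y$. The average is
\[
\frac{xf'(x)-yf'(y)}{x^2-y^2}\ge2(1-\alpha)^2\big(x^2\vee y^2+\eps^2\big)^{-\alpha},
\]
by the mean value theorem in the variable $x^2$. On $[-\frac12,\frac12]^2$ we have
$g_\eps^2(x)+g_\eps^2(y)\ge(x^2\vee y^2+\eps^2)^\alpha$. Hence
\[
\langle f,\mu_T^\eps\rangle\ge(1-\alpha)^2
\int_0^T\mu_t^\eps\big([-\tfrac12,\tfrac12]\big)^2dt .
\]
By Lemma \ref{lem-compact}, a subsequence of $\mu^\eps$ converges as $\eps\to0$ to a
solution for $g$. If this solution were identically $\delta_0$, the last inequality
would become $0\ge(1-\alpha)^2T$.
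\end{proof}

One might hope that the continuity assumed by \citet{SYY} is enough once $G$ is
bounded away from zero. This is false. For $\alpha>1/2$ the following example
satisfies (E), so it also shows that the support assumption in Theorem
\ref{thm-holder} cannot simply be removed.

\begin{proposition}
For each $0<\alpha<1$ there are locally $\alpha$-H\"older coefficients, with $b$
bounded and $G\ge1/2$, and a measure $\mu_0$ with
$\langle\log\varphi,\mu_0\rangle<\infty$, such that two different solutions start
from $\mu_0$.
\end{proposition}

\begin{proof}
Let $\psi(x)=\frac12\sgn(\sin2\pi x)|\sin2\pi x|^\alpha$. Choose $\eps>0$ with
$\alpha+2\eps<1$, and weights $m_k=ck^{-1-\eps}$, $k\ge1$, of total mass one. Put
$\mu_0=\sum_km_k\delta_k$ and
\[
G(x,y)=\max(1,2|x-y|)-(x-y)(\psi(x)-\psi(y))\ge\tfrac12 .
\]
On $I_k=[k-\frac14,k+\frac14]$ let $b=\psi-2\sum_jm_j\sgn(k-j)$. Extend $b-\psi$
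linearly between these intervals, and as a constant to the left of $I_1$.

Let $\mathrm{sc}(a,v)$ be the semicircle law with mean $a$ and variance $v$.
Consider
\[
\mu_t=\sum_km_k\,\mathrm{sc}(k+\theta(t),m_kt),\qquad
t\le\tfrac1{256},\quad 0\le\theta(t)\le\tfrac18 .
\]
The $k$th component is supported in $I_k$. The function $K(x,y)+\psi(x)-\psi(y)$
equals $1/(x-y)$ on $I_k\times I_k$, and $2\sgn(k-j)$ on $I_k\times I_j$ for $j\ne k$.
Recall that $\mathrm{sc}(0,t)$ solves \eqref{weak} with $G=1$ and $b=0$. It follows
that $\mu$ is a solution as soon as
\[
\dot\theta=\langle\psi,\mu_t\rangle
=\sum_km_k\langle\psi,\mathrm{sc}(\theta,m_kt)\rangle=:\Psi(t,\theta).
\]
The function $\Psi$ is continuous, $|\Psi|\le1/2$ and $\Psi(t,0)=0$. So
$\theta\equiv0$ is one solution.

Since $\psi$ is odd and increasing on $[-\frac14,\frac14]$, all terms of the sum are
non-negative. When $m_k\le\theta^2$, the law $\mathrm{sc}(\theta,m_kt)$ is supported
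in $[7\theta/8,9\theta/8]$. Thus
\[
\Psi(t,\theta)\ge c\,\theta^\alpha\sum_{m_k\le\theta^2}m_k
\ge c\,\theta^{\alpha+2\eps}.
\]
Solutions with small $\theta(0)>0$ therefore satisfy
$\theta(t)\ge c\,t^{1/(1-\alpha-2\eps)}$. A limit point as $\theta(0)\downarrow0$ is a
second solution issued from $0$. Both paths of measures extend to $[0,T]$ by Remark
\ref{rem-exist}.
\end{proof}

Three questions are not settled here. For kernels of the product form coming from
\eqref{matrix}, we proved sharpness only on the H\"older scale and not for every
modulus. We do not know whether continuity and $G>0$ suffice when $\mu_0$ has
compact support. Finally, Theorem \ref{thm-rate} does not cover hard edges, where
Corollary \ref{cor-conv} gives convergence without a rate.

\end{document}
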